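\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\lab}{\mathsf{L}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The entropy threshold for blenders]
{Blenders in center unstable H\'enon-like families: the entropy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

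\begin{abstract}
We find the exact range of center multipliers for which center unstable H\'enon-like maps have blenders. For $\xi>1$, all diffeomorphisms near $(x,y,z)\mapsto(y,\mu+y^2,\xi z+y)$ have a blender if and only if $\log\xi$ is less than the topological entropy of $y\mapsto\mu+y^2$. For the diffeomorphisms $(y,\mu+y^2+\beta x,\xi z+y)$ with $\mu\le-9$ and $0<\beta\le0.3$, the horseshoe is a blender if and only if $\xi<2$. This answers a question of Hammerlindl, McAlister and Tucker. Both results come from a criterion for recurrent compact sets that requires no perturbation and excludes no parameters.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is twofold. We determine when center unstable H\'enon-like maps have blenders, and we give a general criterion under which a horseshoe is a blender as soon as its entropy exceeds its center expansion. The criterion is the tool for the first problem. We discuss the H\'enon-like maps first.

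\subsection*{Blenders and H\'enon-like families}
Blenders were introduced by Bonatti and D\'iaz \cite{BD96}. In dimension three, a (center unstable) blender is a hyperbolic set whose stable manifolds are curves and which nevertheless robustly meet every arc in an open family; see Definition~\ref{d.blender}. D\'iaz, Kiriki and Shinohara \cite{DKS} obtained the family
\[
G_{\xi,\mu,\kappa,\eta}(x,y,z)=(\xi x+y,\ \mu+y^2+\kappa x^2+\eta xy,\ y),\qquad \xi>1,
\]
by renormalization at non-transverse heterodimensional cycles. Let $\mathcal B$ be the set of parameters for which every diffeomorphism sufficiently $C^1$-close to $G_{\xi,\mu,\kappa,\eta}$ has a blender. This set is open, and \cite[Theorem~1.1]{DKS} shows that it is not empty. The parameters found there have $1.18<\xi<1.19$, $-10<\mu<-9$, and small $\kappa,\eta$. In the same range of $(\xi,\mu)$, D\'iaz and P\'erez \cite{DP} obtained blender-horseshoes.

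Let $h(\mu)$ be the topological entropy of $q_\mu(y)=\mu+y^2$ on the set of real points with bounded orbit, with $h(\mu)=0$ if that set is empty.

\begin{theorem}\label{t.endo}
Let $\xi>1$ and $\mu\in\R$.
\begin{enumerate}
\item If $\xi<e^{h(\mu)}$, then every diffeomorphism sufficiently $C^1$-close to $G_{\xi,\mu,0,0}$ has a blender.
\item If $\xi\ge e^{h(\mu)}$, then $G_{\xi,\mu,0,0}$ is a limit of quadratic diffeomorphisms that have no blender.
\end{enumerate}
\end{theorem}

Thus $\mathcal B$ meets the plane $\kappa=\eta=0$ exactly in $\{1<\xi<e^{h(\mu)}\}$. For every $\mu\le-2$ the range is $1<\xi<2$.

\subsection*{The invertible family}
Later work has concentrated on the diffeomorphisms
\begin{equation}\label{e.H}
H_{\xi,\mu,\beta}(x,y,z)=(y,\ \mu+y^2+\beta x,\ \xi z+y),\qquad\beta\ne0.
\end{equation}
At $\beta=0$ this formula gives $G_{\xi,\mu,0,0}$ with $x$ and $z$ exchanged. The family was studied numerically in \cite{HKOS}. Computer-assisted proofs of the existence of a blender were given by Capi\'nski, Krauskopf, Osinga and Zgliczy\'nski \cite{CKOZ} for $1.01\le\xi\le1.125$, and by Hammerlindl, McAlister and Tucker \cite{HMT} for $\mu=-9.5$, $\beta=0.3$ and $1<\xi\le1.712$, as well as some values up to $1.716$. In \cite[\S8]{HMT} they ask for the value of $\xi$ at which blenders are lost. It is $2$.

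\begin{theorem}\label{t.diffeo}
Let $\mu\le-9$, $0<\beta\le0.3$ and $\xi>1$. The set of points with bounded orbit under $H_{\xi,\mu,\beta}$ is a blender if and only if $\xi<2$.
\end{theorem}

The proof uses no computer. It gives no estimate for the size of the open family of arcs, and it allows projections of the stable set to have gaps.

\subsection*{Recurrent compact sets}
Moreira and Yoccoz \cite{MY} introduced recurrent compact sets to obtain stable intersections of Cantor sets. Moreira and Silva \cite{MS} adapted them to horseshoes, and showed that a horseshoe of large enough dimension becomes a blender after a small perturbation; see also \cite{ACW}. Tsujii \cite{Ts} and Biebler \cite{Bi} proved measure-theoretic counterparts for typical systems. These results point to the entropy as the natural threshold. But they concern perturbed or typical systems, so they do not decide whether a given map has a blender. Our criterion applies to a given map.

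\subsection*{Definitions and statement of the criterion}
Let $\A$ be an alphabet with $b$ letters. Let $\Sigma^-$ be the space of \emph{pasts} $\omega=\cdots\omega_{-1}\omega_0$ and $\Sigma^+$ the space of \emph{futures} $v=v_1v_2\cdots$. Fix $\xi>1$ and a continuous function $\psi\colon\Sigma^-\to\R$. On $\X=\Sigma^-\times\R$ consider the maps
\begin{equation}\label{e.T}
T_a(\omega,t)=(\omega a,\ \xi t+\psi(\omega a)),\qquad a\in\A,
\end{equation}
and put $T_w=T_{w_n}\circ\dots\circ T_{w_1}$ for $w\in\A^n$. A non-empty compact set $K\subset\X$ is \emph{recurrent} if there is $N\ge1$ such that every $\bx\in K$ has $T_w\bx\in\Int K$ for some $w\in\A^N$. For $\bx=(\omega,t)$ define a function on $\Sigma^+$ by
\begin{equation}\label{e.Z}
Z_\bx(v)=t+\sum_{n\ge1}\xi^{-n}\psi(\omega v_1\cdots v_n),
\quad\text{so that}\quad Z_{T_w\bx}(v)=\xi^{|w|}Z_\bx(wv).
\end{equation}
In the applications $\bx$ is a strong unstable leaf, and $Z_\bx(v)$ is its height above the local stable manifold with itinerary $v$. We use two non-degeneracy conditions.
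\begin{itemize}
\item[(N1)] If $\bx\ne\bx'$, then $Z_\bx\ne Z_{\bx'}$.
\item[(N2)] There are an integer $p$ and constants $C_d$, $d\ge1$, such that
\[
\max_{\Sigma^+}|Z_\bx-Z_{\bx'}|\le C_d\max_{1\le i\le p}|Z_\bx(v^i)-Z_{\bx'}(v^i)|
\]
for all $\bx,\bx'\in\X$ and all futures $v^1,\dots,v^p$ whose prefixes of length $d$ are pairwise distinct.
\end{itemize}

\begin{theorem}\label{t.crit}
If $1<\xi<b$ and \textup{(N1)}, \textup{(N2)} hold, then there is a recurrent compact set.
\end{theorem}

The idea is to count the stable manifolds that pass within $\xi^{-n}$ of a leaf. Suppose that this number has been growing at nearly the largest possible rate. An entropy argument then shows that their heights are distributed like sums of many independent steps. Such a distribution is nearly flat, so the number keeps growing, and this continues forever.

Several ingredients have antecedents. Condition (N1) is the analogue of condition (H) of Ren and Shen \cite{RS}, and uniform bounds for orders of tangency in the analytic case appear in \cite{GS}. The use of mixed differences between past and future recalls Dolgopyat's non-integrability condition \cite{Do}. Entropy across scales and smoothing by repeated convolution are central in Hochman's work \cite{Ho}. Our intermediate result $\alpha=1$ in Section~\ref{ss.deduce} is an upper bound for all slices, of the kind recently obtained for analytic Weierstrass functions in \cite{W}. A blender requires in addition a lower bound on an open set of slices.

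We do not determine $\mathcal B$ far from the plane $\kappa=\eta=0$. We also leave open whether \eqref{e.H} has a blender for arbitrary $(\mu,\beta)$ whenever $0<\log\xi$ is less than the entropy of the underlying H\'enon map.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s.blenders} reduces the existence of a blender to that of a recurrent compact set, and gives an obstruction. Section~\ref{s.crit} contains the proof of Theorem~\ref{t.crit}. Theorems~\ref{t.endo} and~\ref{t.diffeo} are deduced in Sections~\ref{s.endo} and~\ref{s.diffeo}.

\section{Blenders for skew products}\label{s.blenders}
Here we connect the symbolic setting with the geometry. Closeness of maps of $\R^3$ always refers to a large compact set. The letter $C$ denotes positive constants that depend only on the system, and $\osc$ denotes the diameter of the range of a function.

\begin{definition}[\cite{BD12,DKS}]\label{d.blender}
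Let $\Lambda$ be a transitive compact hyperbolic set of a diffeomorphism $F$ of $\R^3$, with two-dimensional unstable bundle. It is a \emph{blender} if there are a $C^1$-neighborhood $\mathcal U$ of $F$ and a non-empty $C^1$-open set $\mathcal D$ of embedded compact arcs such that every arc in $\mathcal D$ meets $W^s_\loc(\Lambda_{F'})$ for every $F'\in\mathcal U$. Here $\Lambda_{F'}$ is the continuation of $\Lambda$.
\end{definition}

The size of the local stable manifolds is immaterial, since the arcs can be replaced by forward iterates. The $F$-orbit of a blender of $F^r$ is a blender of $F$.

\subsection{Skew horseshoes and their leaves}
Consider a $C^1$ map of $\R^3$, not necessarily invertible, of the form
\[
H(\bp,z)=(f(\bp),\ \xi z+\varphi(\bp)),\qquad\bp=(x,y),\quad\xi>1.
\]
We call $H$ a \emph{skew horseshoe} if there are a rectangle $Q=I\times J$, disjoint compact intervals $J_a\subset\Int J$ for $a\in\A$, and $C^1$ maps $\Phi_a\colon Q\to(\Int I)\times J_a$ such that:
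\begin{itemize}
\item $\Phi_a(x,\bar y)=(\bar x,y)$ implies $f(x,y)=(\bar x,\bar y)$; we say that this step follows the branch $a$;
\item each $\Phi_a$ is $\theta$-Lipschitz for the maximum norm, where $\theta<1/\xi$.
\end{itemize}
By the contraction principle, each itinerary $(\omega,v)$ is followed by a unique orbit $\bp_n(\omega,v)$, $n\in\mathbb Z$, in $Q$. The $n$th letter is the branch from $\bp_n$ to $\bp_{n+1}$. Iterating the Lipschitz bound shows that two orbit segments indexed by $k\le n\le l$ which follow the same branches satisfy
\begin{equation}\label{e.shadow}
|\bp_n-\bp_n'|\le\max\{\theta^{n-k}|x_k-x_k'|,\ \theta^{l-n}|y_l-y_l'|\}.
\end{equation}

Fix a large $R$. Along each branch $\partial\bar y/\partial y\neq0$. So for $F$ close to $H$, the implicit function theorem solves $F(x,y,z)=(\bar x,\bar y,\bar z)$ near each branch by a map $(x,\bar y,\bar z)\mapsto(\bar x,y,z)$. This map sends $Q\times[-R,R]$ into its interior and contracts the norm $\max\{|x|,|y|,\epsilon|z|\}$ for small $\epsilon$. This is the usual cone condition. Hence, if $F$ is a diffeomorphism, the orbits that follow the branches in this box form a hyperbolic set $\Lambda_F$ with two-dimensional unstable bundle, conjugate to the full shift. A point whose forward orbit follows the branches in the box lies in $W^s_\loc(\Lambda_F)$.

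Fix $\ell$ with $\ell':=\theta(\xi\ell+\Lip\varphi|_Q)<\ell$. A \emph{vertical curve} is a graph $y\mapsto(x(y),y,z(y))$ over $J$ with $x(y)\in I$, $\Lip x\le1$ and $\Lip z\le\ell$. We use the uniform distance between such graphs. The image of a vertical curve $\gamma$ under the branch $a$ of $H$ is a vertical curve $\Gamma_a\gamma$, with the smaller Lipschitz constants $\theta$ and $\ell'$. We compose the maps $\Gamma_a$ as we did the maps $T_a$.

Let $|w|=n$, and let $\bp_{1-n},\dots,\bp_1$ be the orbit that starts in the projection of $\gamma$, follows $w$, and has $y_1=\bar y$. The height of $\Gamma_w\gamma$ at $\bar y$ is
\[
\xi^nz(y_{1-n})+\sum_{i=0}^{n-1}\xi^i\varphi(\bp_{-i}).
\]
The point $\bp_{-i}$ is a $\theta^{i+1}$-Lipschitz function of $\bar y$. By \eqref{e.shadow} it changes by $O(\theta^{n-i})$ if $\gamma$ is replaced by another vertical curve $\gamma'$. Using the first bound for $i\ge n/2$ and the second for $i<n/2$, we get
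\begin{equation}\label{e.forget}
\Gamma_w\gamma\ \text{is within } Cn(\xi\theta)^{n/2}\text{ of a $z$-translate of }\Gamma_w\gamma'.
\end{equation}
Fix $y_*\in J$. By \eqref{e.forget}, the curves $\Gamma_{\omega_{-n}\cdots\omega_0}\gamma$, translated to have height $t$ at $y_*$, converge to a vertical curve $L_{(\omega,t)}$. This \emph{leaf} does not depend on $\gamma$ and is continuous in $(\omega,t)$. We have $\Gamma_aL_\bx=L_{T_a\bx}$, where $T_a$ is given by \eqref{e.T} and $\psi(\omega a)$ is the height of $\Gamma_aL_{(\omega,0)}$ at $y_*$. We call this the \emph{symbolic system} of $H$.

Let $\bx=(\omega,t)$, and let $(\bp_n,z_n)$ be the orbit of the point of $L_\bx$ above $\bp_1(\omega,v)$. Then $z_{n+1}$ differs by a bounded amount from the second coordinate of $T_{v_1\cdots v_n}\bx$. Hence
\begin{equation}\label{e.height}
Z_\bx(v)=\lim_n\xi^{-n}z_{n+1}=z_1+\sum_{n\ge1}\xi^{-n}\varphi(\bp_n(\omega,v)).
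\end{equation}
Together with the formula for the height of $\Gamma_w\gamma$, this gives
\begin{equation}\label{e.twosided}
Z_\bx(v)-Z_\bx(\tilde v)=\sum_{n\in\mathbb Z}\xi^{-n}\bigl(\varphi(\bp_n(\omega,v))-\varphi(\bp_n(\omega,\tilde v))\bigr).
\end{equation}

\subsection{A sufficient condition for blenders}
The following is the recurrent compact criterion of \cite{MS,ACW}. We include a proof because $H$ need not be invertible.

\begin{proposition}\label{p.rec}
If the symbolic system of a skew horseshoe $H$ has a recurrent compact set, then $\Lambda_F$ is a blender for every diffeomorphism $F$ sufficiently $C^1$-close to $H$.
\end{proposition}

\begin{proof}
Let $K$ and $N$ be as in the definition of recurrence. By compactness there is $\rho>0$ such that each $\bx\in K$ has a word $w(\bx)\in\A^N$ with
\[
T_{w(\bx)}\bx=(\omega',t'),\qquad\{\omega'\}\times[t'-2\rho,t'+2\rho]\subset K.
\]
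Choose $0<\delta<\rho$ such that, whenever $\bx\in K$, $|w|=N$ and the vertical curve $\gamma$ is within $\delta$ of $L_\bx$, the curve $\Gamma_w\gamma$ is within $\rho/2$ of $L_{T_w\bx}$. Choose $m$ such that the error in \eqref{e.forget} for $n=mN$ is at most $\delta/2$. Take $R$ so large that, for all these $\gamma$ and all $|w|\le mN$, the curve $\Gamma_w\gamma$ lies in $\{|z|<R-1\}$.

Since $\theta<1$ and $\ell'<\ell$, the corresponding images $\Gamma^F_w\gamma$ under a map $F$ near $H$ are vertical curves. They converge uniformly to $\Gamma_w\gamma$ as $F\to H$, so we may assume that they are within $\delta/2$ of it.

Fix $\bx_0\in K$ and a vertical curve $\gamma_0$ close to $L_{\bx_0}$. We construct points $\bx_i=(\omega^i,t_i)\in K$ such that, with $w^i=w(\bx_i)$ and $\gamma_{i+1}=\Gamma^F_{w^i}\gamma_i$,
\[
\omega^{i+1}=\omega^iw^i\qquad\text{and}\qquad\gamma_i\text{ is within $\delta$ of }L_{\bx_i}.
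\]
For $i<m$ put $\bx_{i+1}=T_{w^i}\bx_i$. This works if $\gamma_0$ is close enough to $L_{\bx_0}$ and $F$ to $H$.

Now let $i\ge m$ and write $T_{w^i}\bx_i=(\omega',t')$. The curve $\gamma_{i+1}$ is within $\rho$ of $L_{(\omega',t')}$. It also equals $\Gamma^F_w\gamma_{i+1-m}$, where $w$ consists of the last $mN$ letters of $\omega'$. By \eqref{e.forget} it is within $\delta$ of some $L_{(\omega',t'')}$. Comparing heights at $y_*$ gives $|t''-t'|\le2\rho$, so we can take $\bx_{i+1}=(\omega',t'')$.

The curves $\gamma_i$ are images of nested compact subarcs of $\gamma_0$. A point common to these subarcs lies in $W^s_\loc(\Lambda_F)$. Finally, approximate $L_{\bx_0}$ by a smooth graph over an interval slightly larger than $J$, with slopes strictly less than $1$ and $\ell$. Every arc $C^1$-close to this graph contains an admissible curve $\gamma_0$. These arcs form $\mathcal D$.
\end{proof}

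\subsection{An obstruction}

\begin{lemma}\label{l.obstr}
Let $\beta\ne0$ and $\xi>1$. Let $\Lambda_0$ be a totally disconnected basic set of saddle type of $f(x,y)=(y,\mu+y^2+\beta x)$, with entropy at most $\log\xi$. Then no blender of $H_{\xi,\mu,\beta}$ projects into $\Lambda_0$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ is such a blender. It persists when $\xi$ is slightly increased, so we may assume that the entropy is less than $\log\xi$. Every point $(\bp,z)$ of $W^s_\loc(\Lambda)$ satisfies
\[
\bp\in W^s_\loc(\Lambda_0),\qquad z=-\sum_{i\ge0}\xi^{-i-1}y(f^i\bp).
\]
Take a Markov partition of $\Lambda_0$, and let $N_n$ be the number of admissible words of length $n$. For such a word $w$, let $r(w)$ be the supremum of $\|Df^n|_{E^u}\|^{-1}$ on its cylinder, with $r(\emptyset)=1$. For a $C^2$ basic set that is not an attractor, the pressure of $-\log\|Df|_{E^u}\|$ is negative \cite[Chapter~4]{Bo}. So $\sum_{|w|=n}r(w)\le C\rho^n$ for some $\rho<1$.

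By bounded distortion, the local stable curves through a cylinder $w$ lie in a strip of width $Cr(w)$. Apply this at each of the times $0,\dots,n$. The part of $W^s_\loc(\Lambda)$ with itinerary $w$ then lies within distance
\[
r^*(w)=C\sum_{i=0}^n\xi^{-i}\,r(w_{i+1}\cdots w_n)
\]
of one arc of bounded length. It is therefore covered by $C/r^*(w)$ balls of radius $2r^*(w)$. For a fixed $C^1$ arc, the translation vectors for which it meets one of these balls have volume $O(r^*(w))$. But
\[
\sum_{|w|=n}r^*(w)\le C\sum_{i=0}^n\xi^{-i}N_i\,\rho^{n-i}\longrightarrow0.
\]
So almost every translate of the arc misses $W^s_\loc(\Lambda)$, a contradiction.
\end{proof}

\section{Recurrent compact sets: Proof of Theorem~\ref{t.crit}}\label{s.crit}
We assume the hypotheses of Theorem~\ref{t.crit}. Let $\Prob$ be the uniform Bernoulli measure on $\Sigma^+$ and $\Ex$ its expectation. Fix $M\ge1$ with $|Z_{(\omega,t)}-t|\le M$ for all $(\omega,t)$.

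\subsection{Counting nearby stable manifolds}
Let $\phi$ be the convolution of $(1+t^2)^{-2}$ with a non-zero, non-negative, even Schwartz function whose Fourier transform is supported in $[-1/\xi,1/\xi]$. Then $\phi$ is even and Lipschitz, and
\[
C^{-1}(1+|t|)^{-4}\le\phi(t)\le C(1+|t|)^{-4}.
\]
Put $m_n(\bx)=\Ex\,\phi(\xi^nZ_\bx)$. These functions are continuous, positive and bounded, and they satisfy
\begin{equation}\label{e.m}
m_{n+1}\le Cm_n,\qquad m_{n+k}(\bx)=b^{-k}\sum_{|w|=k}m_n(T_w\bx).
\end{equation}
Some interval of length $\xi^{-n}$ has mass at least $C^{-1}\xi^{-n}$ for the law of $Z_{(\omega,0)}$. Translating $t$, we get $\sup m_n\ge C^{-1}\xi^{-n}$. We can thus define $\alpha\in[0,1]$ and $\nu>0$ by
\[
\limsup_{n\to\infty}\,(\sup m_n)^{1/n}=\xi^{-\alpha},\qquad\nu=\log b-\alpha\log\xi.
\]
The inequality $\nu>0$ is where we use $\xi<b$. The main step is the following proposition, whose proof is postponed to Section~\ref{ss.step}.

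\begin{proposition}\label{p.step}
There is $\varepsilon_0\in(0,1/4]$ such that for all $A\ge1$ and $\varepsilon>0$ there is $N_0$ with the following property. If $\bx\in\X$, $N\ge N_0$ and
\begin{equation}\label{e.regular}
m_{N-s}(\bx)\le A\,\xi^{(\alpha+\varepsilon_0)s}\,m_N(\bx)\qquad\text{for }0\le s\le N,
\end{equation}
then $|\xi m_{N+1}(\bx)-m_N(\bx)|\le\varepsilon\,m_N(\bx)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{t.crit}}\label{ss.deduce}
Call $n$ a \emph{record} of a sequence $(a_i)_{i\ge0}$ if $a_n\ge a_i$ for all $i\le n$.

We first show that $\alpha=1$. Otherwise choose $\alpha'$ with $\alpha<\alpha'<\min\{1,\alpha+\varepsilon_0\}$. The numbers $\xi^{\alpha'n}\sup m_n$ are unbounded. So there are arbitrarily large $N$, and points $\bx$, such that $N+1$ is a record of $\xi^{\alpha'n}m_n(\bx)$. By \eqref{e.m}, condition \eqref{e.regular} holds with a fixed $A$. But $\xi m_{N+1}(\bx)\ge\xi^{1-\alpha'}m_N(\bx)$, which contradicts Proposition~\ref{p.step} for small $\varepsilon$.

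Now put $\Theta_n=\xi^{(1+\varepsilon_0)n}m_n$. Apply the proposition with $A=1$ and $\varepsilon=1-\xi^{-\varepsilon_0/2}$. If $n\ge N_0$ is a record of $(\Theta_i(\bx))$, then
\begin{equation}\label{e.grow}
\Theta_{n+1}(\bx)\ge\xi^{\varepsilon_0/2}\,\Theta_n(\bx).
\end{equation}
Hence $n+1$ is also a record, and \eqref{e.grow} holds at all later times.

By \eqref{e.m} there is $B$ with $\Theta_i<B\Theta_0$ on $\X$ for all $i\le N_0$. For large $N$ consider the closed set
\[
K=\{\bx\in\X:\Theta_N(\bx)\ge B\Theta_0(\bx)\}.
\]
It is not empty, because $\sup\Theta_N\ge C^{-1}\xi^{\varepsilon_0N}$ and $\Theta_0$ is bounded. It is compact, because $m_N\le C\xi^{-4N}m_0$ on $\{|t|\ge2M\}$.

Each $\bx\in K$ has a record in $(N_0,N]$. So $\Theta_{2N}(\bx)\ge\xi^{\varepsilon_0N/2}\Theta_N(\bx)>B\Theta_N(\bx)$ if $N$ is large. By \eqref{e.m} this says that
\[
\sum_{|w|=N}(\Theta_N-B\Theta_0)(T_w\bx)>0.
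\]
One term is positive, and for that term $T_w\bx\in\Int K$. \qed

\subsection{Pairs at a prescribed distance}
The next lemma says that a large set of futures with nearly equal heights contains two elements that have a common tail and whose heights are not too close.

\begin{lemma}\label{l.pairs}
There are $\tau\in(0,1)$ and $C_*$ such that for every $\varepsilon\in(0,1)$ there are $c\in(0,1)$ and $n_0$ with the following property. Let $n\ge n_0$ and $\bx\in\X$, let $I$ be an interval of length one, and let $E\subset\{\xi^nZ_\bx\in I\}$ be a Borel set. Suppose that
\begin{equation}\label{e.nopair}
\xi^n|Z_\bx(v)-Z_\bx(v')|<c
\end{equation}
whenever $v,v'\in E$ agree at all positions greater than $(1-\tau)n$. Then
\[
\Prob(E)\le\varepsilon\,\Prob\bigl(\dist(\xi^nZ_\bx,I)\le C_*\bigr)+e^{-\tau n}\xi^{-\alpha n}.
\]
\end{lemma}

\begin{proof}
Changing $t$, we may assume that $I=[0,1]$. We write $\Ent$ for Shannon entropy and $\mathsf I$ for mutual information.

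\smallskip
$\bullet$ \emph{Labels and constants.}
Fix distinct futures $v^1,\dots,v^p$. For words $u,u'$ of the same length define a distance and a \emph{label} by
\[
\varrho(u,u')=\xi^n\max_v|Z_\bx(uv)-Z_\bx(u'v)|,\qquad
\lab(u)=\bigl(\lfloor\xi^nZ_\bx(uv^i)\rfloor\bigr)_{i\le p}\in\mathbb Z^p.
\]
Apply (N2) to $T_u\bx$ and $T_{u'}\bx$, once with the futures $v^i$ and once with the futures $av^i$. This gives an integer $C_*\ge2$, depending only on the system, such that
\begin{equation}\label{e.label}
\lab(u)=\lab(u')\ \Rightarrow\ \varrho(u,u')\le C_*,\qquad
\varrho(u,u')\le C_*\,\varrho(ua,u'a)\quad(a\in\A).
\end{equation}

The small number $\tau$ will be fixed at the end, in terms of the system only. Given $\tau$ and $\varepsilon$, choose $d$ so large that
\begin{equation}\label{e.d}
2\log(1/\varepsilon)+\log p\le\tau d,\qquad\log(2\cdot3^p)\le\tau d,
\end{equation}
and that, for every $\bx'\in\X$,
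\begin{equation}\label{e.children}
\#\{w\in\A^d:\min|Z_{T_w\bx'}|\le1\}\le Cb^dm_d(\bx')\le e^{(\nu+\tau)d}.
\end{equation}
The first inequality follows from \eqref{e.m} and the second from the definition of $\alpha$. Choose $c\in(0,1)$ with $C_d\,c\le C_*^{-d}$.

By (N1) and compactness, $\osc(Z_{(\omega,t)}-Z_{(\omega',t')})$ is bounded away from zero when $\omega$ and $\omega'$ differ in one of their last $d$ letters. If two words of length $j\le(1-\tau)n$ have the same label, then $|Z_{T_u\bx}-Z_{T_{u'}\bx}|\le C_*\xi^{-\tau n}$. So for large $n$,
\begin{equation}\label{e.last}
\text{if $d\le|u|\le(1-\tau)n$, then $|u|$ and $\lab(u)$ determine the last $d$ letters of $u$.}
\end{equation}
We also assume that $\tau n\ge d$.

Suppose that the conclusion fails. By Fubini's theorem we can fix the letters after position $n$ so that the sections $E',E^+\subset\A^n$ of $E$ and of $\{\dist(\xi^nZ_\bx,I)\le C_*\}$ satisfy
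\[
\#E'>\varepsilon\,\#E^+,\qquad\#E'>e^{(\nu-\tau)n}.
\]
Let $W$ be uniformly distributed on $E'$. Let $j$ run through $0,d,2d,\dots,j_*$, where $j_*$ is the largest multiple of $d$ not exceeding $(1-\tau)n$. There are at most $n/d$ such $j$. Write $W=U_jV_j$ with $|U_j|=j$, and put $\lab_j=\lab(U_j)$. Let $U_j'$ be a conditionally independent copy of $U_j$ given $(\lab_j,V_j)$. Then $U_j'V_j\in E'$ and $\lab(U_j')=\lab_j$. Put
\[
\pi_j=\Pr\bigl(\varrho(U_j,U_j')>C_*^{-d}\bigr),\qquad\Pi=\frac dn\sum_j\pi_j.
\]
We estimate $\Ent(W)$ twice, reading $W$ forward and then backward.

\smallskip
$\bullet$ \emph{Reading forward.}
Fix $j$ and drop it from the notation. For a label $l$, let $E_l'$ be the part of $E'$ on which $\lab=l$. Let $\mathcal U_l$ and $\mathcal V_l$ be the sets of its prefixes and suffixes. By \eqref{e.label}, the products $\mathcal U_l\times\mathcal V_l$ are disjoint subsets of $E^+$. Jensen's inequality gives
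\[
\mathsf I(U;V\mid\lab)\le\sum_l\frac{\#E_l'}{\#E'}\log\frac{\#\mathcal U_l\,\#\mathcal V_l}{\#E_l'}\le\log\frac{\#E^+}{\#E'}\le\log\frac1\varepsilon.
\]
By conditional independence,
\[
\mathsf I(U,U';V\mid\lab)\le2\Ent(U\mid\lab)-2\Ent(U\mid\lab,V)\le2\log(1/\varepsilon).
\]
Let $Y$ be the first $d$ letters of $V$. Since $\lab$ is a function of $U$, we obtain
\[
\Ent(Y\mid U)\le\Ent(Y\mid\lab)\le\Ent(Y\mid U,U')+2\log(1/\varepsilon).
\]
Given $(U,U')$, the word $Y$ takes at most $e^{(\nu+\tau)d}$ values, by \eqref{e.children}. If it takes at least $p$ values, then \eqref{e.nopair} and (N2) give $\varrho(U,U')\le C_d\,c\le C_*^{-d}$. Therefore, by \eqref{e.d},
\[
\Ent(Y\mid U)\le(1-\pi_j)(\nu+\tau)d+\tau d.
\]
Sum over $j$. At most $\tau n$ letters of $W$ remain, so
\[
\nu-\tau\le\Ent(W)/n\le(1-\Pi)(\nu+\tau)+\tau+\tau\log b.
\]
Hence
\begin{equation}\label{e.Pi}
\Pi\le(3+\log b)\,\tau/\nu.
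\end{equation}

\smallskip
$\bullet$ \emph{Reading backward.}
Put $S_j=\Ent(U_j\mid\lab_j,V_j)$, so that $S_0=0$. For $j\ge d$, the pair $(\lab_j,V_j)$ determines $V_{j-d}$ by \eqref{e.last}. Using this and then conditional independence, we get
\[
S_j-S_{j-d}\le\Ent(\lab_{j-d}\mid\lab_j,V_j)=\Ent(\lab_{j-d}\mid\lab_j,V_j,U_j')\le\Ent(\lab_{j-d}\mid U_j').
\]
Consider the prefixes of length $j-d$ of $U_j$ and $U_j'$. By \eqref{e.label}, their distance is always at most $C_*^{d+1}$, and it is at most $1$ if $\varrho(U_j,U_j')\le C_*^{-d}$. Given $U_j'$, this leaves at most $(2C_*^{d+1}+1)^p\le C_*^{4pd}$ values for $\lab_{j-d}$ in general, and at most $3^p$ on the latter event. Thus
\[
S_j-S_{j-d}\le\log(2\cdot3^p)+4pd\,\pi_j\log C_*.
\]
By \eqref{e.d} and \eqref{e.Pi}, it follows that $S_{j_*}\le C\tau n$.

Finally, $n-j_*\le2\tau n$. So $V_{j_*}$ takes at most $b^{2\tau n}$ values. The function $\xi^nZ_\bx(U_{j_*}\,\cdot\,)$ takes a value in $[0,1]$ and has oscillation at most $2M\xi^{2\tau n}$, so $\lab_{j_*}$ takes at most $(C\xi^{2\tau n})^p$ values. Consequently
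\[
(\nu-\tau)n\le\Ent(W)=S_{j_*}+\Ent(\lab_{j_*},V_{j_*})\le C\tau n,
\]
where $C$ does not depend on $\tau$, $\varepsilon$ or $d$. This is a contradiction if $\tau<\nu/(C+1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.step}}\label{ss.step}
Choose $\varepsilon_0\in(0,1/4]$ with $\xi^{\varepsilon_0}<e^\tau$. Let $A\ge1$ and $\varepsilon\in(0,1)$ be given, and take $c,n_0$ from Lemma~\ref{l.pairs}. Write
\[
z=\xi^NZ_\bx,\qquad\chi(t)=\xi\phi(\xi t)-\phi(t),\qquad m_n=m_n(\bx).
\]
Since $\xi m_{N+1}-m_N=\Ex\,\chi(z)$, it suffices to prove $|\Ex\,\chi(z)|\le C\varepsilon m_N$. We have $|\chi|\le C\phi$. The Fourier transform $\hat\chi(\lambda)=\hat\phi(\lambda/\xi)-\hat\phi(\lambda)$ is supported in $[-1,1]$. It is $O(\lambda^2)$, since $\phi$ is even and has a finite second moment.

\smallskip
$\bullet$ \emph{Almost independent blocks.}
Let $k$ be a large integer, to be chosen in terms of $A,\varepsilon,c$, and put $\delta=\min\{c/2,k^{-3}\}$. Choose $n_1\ge n_0$ with $A(\xi^{\varepsilon_0}e^{-\tau})^{n_1}\le\varepsilon$, and then a rapidly increasing sequence $n_1<\dots<n_k$. Take $N_0\ge n_k$ with $\xi^{N_0}\ge k$. For $N\ge N_0$ consider the disjoint blocks of positions
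\[
B_l=\{i:N-n_l<i\le N-\tau n_l\},\qquad1\le l\le k.
\]
Let $l<l'$, and form a mixed second difference of $z$ by changing letters in $B_l$ and in $B_{l'}$. Only the terms of \eqref{e.Z} with index greater than $N-n_l$ contribute. So the difference is at most $C\xi^{n_l}$ times the largest variation of $\psi$ between pasts with the same last $\lfloor\tau n_{l'}-n_l\rfloor$ letters. As $\psi$ is uniformly continuous, we can choose the sequence $(n_l)$ so that this is at most $\delta/k$.

Let $o$ denote the letters of a future outside all the blocks. For $u\in\A^{B_l}$, let $z_l(o,u)$ be the value of $z$ when $B_l$ carries $u$ and the other blocks are filled with a fixed letter. If $v$ and $v'$ have outside letters $o$ and differ only in $B_l$, where they carry $u$ and $u'$, then
\begin{equation}\label{e.additive}
\bigl|z(v)-z(v')-\bigl(z_l(o,u)-z_l(o,u')\bigr)\bigr|\le\delta.
\end{equation}

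\smallskip
$\bullet$ \emph{Matchings.}
For each $o$ and $l$, join $u,u'\in\A^{B_l}$ by an edge if
\[
c/2\le|z_l(o,u)-z_l(o,u')|\le2.
\]
Choose a maximal matching of this finite graph, by a rule that depends only on the graph. Let $E_l$ be the Borel set of futures whose word in $B_l$ is unmatched. No edge joins two unmatched words. So, by \eqref{e.additive}, if $v,v'\in E_l$ differ only in $B_l$ and $|z(v)-z(v')|\le1$, then $|z(v)-z(v')|<c$.

Put $n=n_l$, fix a prefix $w$ of length $N-n$, and write $T_w\bx=(\omega,t)$. For each interval $I=[i,i+1]$, $i\in\mathbb Z$, Lemma~\ref{l.pairs} applies at $T_w\bx$ to the set $\{v:wv\in E_l,\ z(wv)\in I\}$. Multiply its conclusion by $\max_I\phi$, and sum over the intervals that meet $\xi^n[t-M,t+M]$. The sum of these maxima is at most $C$ if $|t|\le2M$, and at most $C\xi^n(\xi^n|t|)^{-4}$ otherwise. In both cases it is at most $Cm_0(T_w\bx)$. We obtain
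\[
\Ex\bigl(\phi(z)1_{E_l}\mid w\bigr)\le C\varepsilon\,m_n(T_w\bx)+Ce^{-\tau n}\xi^{-\alpha n}m_0(T_w\bx).
\]
Average over $w$, and use \eqref{e.m}, \eqref{e.regular} and the choice of $n_1$:
\[
\Ex\,\phi(z)1_{E_l}\le C\varepsilon\,m_N+Ce^{-\tau n}\xi^{-\alpha n}m_{N-n}\le C\varepsilon\,m_N.
\]
Let $\mathcal E$ be the set of futures that lie in at least $k/2$ of the sets $E_l$. Since $1_{\mathcal E}\le\frac2k\sum_l1_{E_l}$, we get
\begin{equation}\label{e.bad}
\Ex\,|\chi(z)|1_{\mathcal E}\le C\varepsilon\,m_N.
\end{equation}

\smallskip
$\bullet$ \emph{Cubes.}
For fixed $o$, the matchings divide each $\A^{B_l}$ into pairs and singletons. The product partition divides the futures with outside letters $o$ into cubes, on which the conditional measure is uniform. The complement of $\mathcal E$ is the union of the cubes of dimension greater than $k/2$. On such a cube, \eqref{e.additive} shows that $z$ is within $k\delta$ of
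\[
z_0+\sum_l\epsilon_l\,d_l,\qquad c/2\le|d_l|\le2,
\]
where $l$ runs over the matched blocks and the $\epsilon_l$ are independent and uniform in $\{0,1\}$. By Fourier inversion, the mean of $\chi(z)$ on the cube has modulus at most
\[
C\int_{-1}^1\lambda^2\prod_l|\cos(\lambda d_l/2)|\,d\lambda+Ck\delta
\le C\int_\R\lambda^2e^{-kc^2\lambda^2/64}\,d\lambda+Ck^{-2}\le Cc^{-3}k^{-3/2}.
\]
Take $s$ with $k\le\xi^s<\xi k$. A cube that meets $\{|z|\le k\}$ lies in $\{|z|\le4k\}$, where $\phi(\xi^{-s}z)\ge C^{-1}$. On the other cubes, $|\chi(z)|\le Ck^{-4}\phi(\xi^{-s}z)$ pointwise. Hence, by \eqref{e.regular} and $\alpha+\varepsilon_0\le5/4$,
\[
|\Ex\,\chi(z)1_{\Sigma^+\setminus\mathcal E}|\le Cc^{-3}k^{-3/2}m_{N-s}\le CAc^{-3}k^{-1/4}m_N.
\]
This is at most $\varepsilon m_N$ for large $k$. Together with \eqref{e.bad}, it proves the proposition. \qed

\section{Center unstable H\'enon-like maps: Proof of Theorem~\ref{t.endo}}\label{s.endo}
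We exchange $x$ and $z$ and work with $H(x,y,z)=(y,q(y),\xi z+y)$, where $q=q_\mu$. Until Section~\ref{ss.endoproof} we assume $1<\xi<e^{h(\mu)}$. We first find a skew horseshoe, and then verify (N1) and (N2) by complex analysis.

\subsection{Selecting a horseshoe}
Fix $\xi<\xi_1<e^{h(\mu)}$. For arbitrarily large $n$, there is a compact interval $J_0$ with at least $\xi_1^n$ disjoint compact subintervals whose images under $q^n$ each contain $J_0$. For $\mu>-2$ this is Misiurewicz's theorem that the entropy of a continuous interval map is approximated by horseshoes \cite[\S4.3]{ALM}. For $\mu\le-2$, take every other one of the $2^n$ full branches of $q^n$.

The polynomial $q^n$ has at most $n$ critical values, all real. They cut $\Int J_0$ into at most $n+1$ open intervals. For large $n$ one of them, $J^*$, contains $s\ge(\xi_1^n-n-2)/(n+1)>\xi^n$ of the subintervals. We obtain $s$ inverse branches of $q^n$ on $J^*$ whose images have disjoint closures contained in $J^*$. Choose a compact interval $J\subset J^*$ that contains these closures in its interior. The branches extend to univalent self-maps of the simply connected domain
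\[
\Omega=(\mathbb C\setminus\R)\cup J^*.
\]

The $s^k$ compositions of $k$ branches map $J$ to disjoint intervals. At least half of these have length at most $2|J|s^{-k}$. By Koebe's distortion theorem, the corresponding maps have derivative at most $Cs^{-k}$ on $J$. Take $k$ large and put $r=nk$. We get $b>\xi^r$ inverse branches $g_a$, $a\in\A$, of $q^r$ with disjoint images in $\Int J$ and with $|g_a'|\le\theta<\xi^{-r}$ on $J$. Now
\[
H^r(x,y,z)=\Bigl(q^{r-1}(y),\ q^r(y),\ \xi^rz+\sum_{i=0}^{r-1}\xi^{r-1-i}q^i(y)\Bigr).
\]
After a linear rescaling of $x$, this is a skew horseshoe with $b$ branches and multiplier $\xi^r<b$.

\subsection{The non-degeneracy conditions}
Write $g_w=g_{w_1}\circ\dots\circ g_{w_{|w|}}$, and let $y(v)\in J$ be the point with future $v$. A past $\omega$ determines successive inverse branches $y_i^\omega$ of $q^i$, $i\ge1$. They are univalent on $\Omega$, with derivative $O(\theta^{i/r})$ at $y_*$. The leaf $L_{(\omega,t)}$ has height $t+\zeta_\omega(y)$, where
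\[
\zeta_\omega(y)=\sum_{i\ge1}\xi^{i-1}\bigl(y_i^\omega(y)-y_i^\omega(y_*)\bigr).
\]
By Koebe's theorem, this series converges absolutely and locally uniformly on $\Omega$, uniformly in $\omega$. The sum in \eqref{e.height} does not depend on the past here. So for $\bx=(\omega,t)$ and $\bx'=(\omega',t')$,
\[
Z_\bx(v)-Z_{\bx'}(v)=D(y(v)),\qquad D=t-t'+\zeta_\omega-\zeta_{\omega'}.
\]

\begin{lemma}\label{l.N1}
If $\omega\ne\omega'$, then $\zeta_\omega-\zeta_{\omega'}$ is not constant. In particular, \textup{(N1)} holds.
\end{lemma}

\begin{proof}
On the upper half-plane we have $y_i^\omega=\pm(y_{i-1}^\omega-\mu)^{1/2}$, with $y_0^\omega(y)=y$ and with signs determined by $\omega$. Let $k$ be the first index at which the signs for $\omega$ and $\omega'$ differ, so that $y_k^{\omega'}=-y_k^\omega$. Let $y\to\infty$ along the positive imaginary axis. For fixed $i$ we have $|y_i^\omega|\sim|y|^{2^{-i}}$, and the argument of $y_i^\omega$ tends to an odd multiple of $\pi/2^{i+1}$.

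Regard $\sum_{i>k}\xi^{i-1}|\im y_i^\omega|$ as a function of the variable $y_{k+1}^\omega$. Each square root maps each open half-plane into one of them. So every term is a positive harmonic function on the whole half-plane that contains this variable. The series converges at some point. By Harnack's theorem and inequality, its sum is a positive harmonic function, which grows at most linearly in any sector away from the real axis. The same holds for $\omega'$. Thus
\[
\im(\zeta_\omega-\zeta_{\omega'})(y)=2\xi^{k-1}\im y_k^\omega(y)+O\bigl(|y|^{2^{-k-1}}\bigr),
\]
which is unbounded. Condition (N1) follows from the identity theorem, since the points $y(v)$ form a Cantor set in $\Omega$.
\end{proof}

\begin{lemma}\label{l.N2}
Condition \textup{(N2)} holds.
\end{lemma}

\begin{proof}
We claim that for each compact set $\Omega'\subset\Omega$ there is $C'$ such that $\osc_{\Omega'}D\le C'\osc_JD$ for all $\bx,\bx'$. We may assume that $\omega\ne\omega'$. Let $w$ be their longest common final word. Then $D$ is a constant plus $\xi^{r|w|}D_0\circ g_w$, where $D_0$ is the difference of the functions $\zeta$ of two pasts with different last letters. By Lemma~\ref{l.N1}, these $D_0$ form a compact family of non-constant holomorphic functions. This proves the claim for bounded $|w|$.

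By the same compactness, there is $j_0$ such that the Taylor coefficients $a_j$ of any $D_0$ at any point of $J$ satisfy $\max_{1\le j\le j_0}|a_j|\ge C^{-1}$. Expand at $g_w(y_*)$. For long $w$ the length $\rho$ of $g_w(J)$ is small, and by Koebe's theorem $g_w(\Omega')$ lies within $O(\rho)$ of this point. The remainder after order $j_0$ is then $O(\rho^{j_0+1})$. Since all norms on polynomials of degree at most $j_0$ are equivalent, $\osc_J(D_0\circ g_w)$ is comparable to $\max_{1\le j\le j_0}|a_j|\rho^j$. A multiple of this quantity also bounds $\osc_{\Omega'}(D_0\circ g_w)$. The claim follows.

By Montel's theorem, the functions $D/\max_J|D|$ with $\bx\ne\bx'$ have compact closure among the holomorphic functions on $\Omega$. This closure does not contain $0$. By Hurwitz's theorem there is $p$ such that each of its elements has fewer than $p$ zeros in $J$. Futures with distinct prefixes of length $d$ give points $y(v^i)$ that are separated by a distance depending only on $d$. By compactness, $\max_{i\le p}|D(y(v^i))|/\max_J|D|$ is bounded below by a positive constant depending only on $d$.
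\end{proof}

\subsection{Proof of Theorem~\ref{t.endo}}\label{ss.endoproof}
\emph{Proof of (1).} By Lemmas~\ref{l.N1} and~\ref{l.N2}, Theorem~\ref{t.crit} applies to the symbolic system of $H^r$. By Proposition~\ref{p.rec}, $F^r$ has a blender for every diffeomorphism $F$ near $H$. Hence so does $F$.

\smallskip
\emph{Proof of (2).} The function $h$ is continuous \cite{MT}. The real parameters for which the critical point tends to infinity or to an attracting cycle are dense \cite{GrS,Ly}. So there are $(\xi',\mu')$ arbitrarily near $(\xi,\mu)$ such that $\mu'$ is of this kind and $h(\mu')<\log\xi'$. The real points that tend neither to infinity nor to the attracting cycle form a totally disconnected, locally maximal, expanding compact set $K'$, possibly empty.

We use the standard description of the H\'enon map $f$ with parameters $\mu'$ and small $\beta\neq0$; see \cite{HO}. Its bounded orbits are uniformly bounded $O(\beta)$-pseudo-orbits of $q_{\mu'}$. Each of them either converges to the continuation of the attracting cycle or stays near $K'$. Those that stay near $K'$ form a locally maximal hyperbolic set of saddle type, conjugate to the inverse limit of $q_{\mu'}|_{K'}$.

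A transitive compact set of $H_{\xi',\mu',\beta}$ therefore projects either to a sink of $f$ or into a totally disconnected basic set of entropy at most $h(\mu')$. In the first case its unstable bundle is one-dimensional. In the second, Lemma~\ref{l.obstr} applies. So $H_{\xi',\mu',\beta}$ has no blender. \qed

\section{The invertible family: Proof of Theorem~\ref{t.diffeo}}\label{s.diffeo}
For $\beta\ne0$ the forward orbit of a point with given future depends on its past, so the previous argument does not apply. We verify (N1) and (N2) by a direct estimate.

\subsection{The horseshoe}
Write $\mu=-a^2$ with $a\ge3$. The orbits of the base map are given by $\bp_n=(y_{n-1},y_n)$ with $y_{n+1}=-a^2+y_n^2+\beta y_{n-1}$. Put $I=J=[-1.24a,1.24a]$. On $Q$ we have $|\bar y-\beta x|\le1.612a\le0.5374a^2$, and so
\[
0.68a<\sqrt{a^2+\bar y-\beta x}<1.24a.
\]
Define $\Phi_\pm(x,\bar y)=(y,y)$, where $y=\pm\sqrt{a^2+\bar y-\beta x}$. These maps have Lipschitz constant at most $1.3/(1.36a)<1/3$.

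For a bounded orbit, $Y=\sup|y_n|$ satisfies $Y^2\le a^2+1.3Y$, so the orbit lies in $Q$. Thus the bounded orbits of the base form a horseshoe of entropy $\log2$, in which the $n$th letter is the sign of $y_n$. Lemma~\ref{l.obstr} proves the theorem for $\xi\ge2$.

From now on $1<\xi<2$. Then $H=H_{\xi,\mu,\beta}$ is a skew horseshoe with $b=2$ and $\theta=1/3$, and $\Lambda_H$ is the set of points with bounded orbit.

\subsection{Mixed differences}
Let $\omega$ and $\omega'$ be pasts ending in $+$ and $-$, respectively. Let $v\ne\tilde v$ be futures whose longest common prefix has length $m\ge0$. Let $(y_n)$ and $(y_n')$ be the orbits with itineraries $(\omega,v)$ and $(\omega',v)$. A tilde means that $v$ is replaced by $\tilde v$, and $\delta X=X-\tilde X$. Put
\[
d_n=\delta y_n,\quad d_n'=\delta y_n',\quad s_n=d_n+d_n',\quad e_n=y_n-y_n',\qquad
\Delta=\sum_{n\in\mathbb Z}\xi^{-n}(d_n-d_n').
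\]

\begin{lemma}\label{l.twist}
We always have $|\Delta|\le C|s_1|$. There is $m_0$ such that $|\Delta|\ge|s_1|/(50a)>0$ whenever $m\ge m_0$.
\end{lemma}

\begin{proof}
$\bullet$ \emph{Continued fractions.}
The differences satisfy
\[
d_{n+1}=(y_n+\tilde y_n)d_n+\beta d_{n-1},\qquad e_{n+1}=(y_n+y_n')e_n+\beta e_{n-1}.
\]
By contraction, the recursions
\[
\tau_n=\frac1{y_n+\tilde y_n+\beta\tau_{n-1}}\quad(n\le m),\qquad
\sigma_n=\frac1{y_n+y_n'+\beta\sigma_{n+1}}\quad(n\ge1)
\]
have unique solutions bounded by $1/4$. Define $\tau_n'$ like $\tau_n$, using $\omega'$. Each of these numbers has the sign of the corresponding $n$th letter, and
\begin{equation}\label{e.range}
\frac1{2.51a}\le|\tau_n|,\ |\tau_n'|,\ |\sigma_n|\le\frac3{4a}\le\frac14.
\end{equation}
The bounded sequence $d_n-\tau_nd_{n+1}$ is multiplied by $-\beta\tau_n$ in passing from $n-1$ to $n$, so it vanishes. The same argument, in the opposite direction, applies to $e_n+\beta\sigma_ne_{n-1}$. Hence
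\[
d_n=\tau_nd_{n+1},\quad d_n'=\tau_n'd_{n+1}'\quad(n\le m),\qquad e_n=-\beta\sigma_ne_{n-1}\quad(n\ge1).
\]
In particular, $d_n$ and $d_n'$ are non-zero and have the same sign for $1\le n\le m+1$. Exchanging $v$ and $\tilde v$ if necessary, we assume $d_1,d_1'>0$. Note also that $1.36a\le e_0\le2.48a$.

For $1\le n\le m+1$ and $j\ge0$, the recursions for $d$ and $d'$ give $|s_{n+j}|\le(2.51a)^j|s_n|$. We also have
\[
\delta\sigma_n=-\sigma_n\tilde\sigma_n(s_n+\beta\,\delta\sigma_{n+1}).
\]
Iterate this identity and use $\beta\,(3/(4a))^2\cdot2.51a<1/7$. We find
\begin{equation}\label{e.dsigma}
\delta\sigma_n=-\vartheta_n\sigma_n\tilde\sigma_ns_n\quad\text{with}\quad\tfrac56\le\vartheta_n\le\tfrac76\qquad(1\le n\le m+1),
\end{equation}
and $|\delta\sigma_n|\le\frac76(3/(4a))^2(2.51a)^{n-1}s_1$ for all $n\ge1$.

\smallskip
$\bullet$ \emph{A formula for $\Delta$.}
Let $P_n$ ($n\le0$) and $E_n$ ($n\ge1$) be the bounded solutions of
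\[
P_n=1+\xi\tau_{n-1}P_{n-1},\qquad E_n=1-\xi^{-1}\beta\sigma_nE_{n+1},
\]
and define $P_n'$ using $\tau'$. By \eqref{e.range}, $0\le P_n,P_n'\le2$ and $|E_n-1|\le0.082/\xi$. We have $\sum_{n\le0}\xi^{-n}d_n=d_0P_0$ and $\sum_{n\ge0}\xi^{-n}e_n=e_0E_1$. Since $d_n-d_n'=\delta e_n$, expanding $\delta(e_0E_1)$ gives
\begin{equation}\label{e.Delta}
\Delta=d_0(P_0+\tilde E_1-1)-d_0'(P_0'+\tilde E_1-1)+\sum_{n\ge1}R_n,
\end{equation}
where
\[
R_n=e_0\,(-\beta/\xi)^n\,\sigma_1\cdots\sigma_{n-1}\,\delta\sigma_n\,\tilde E_{n+1}.
\]
We have $2.48\cdot0.3\cdot\frac76\cdot\frac9{16}\cdot1.082<0.53$ and $0.3\cdot\frac34\cdot2.51<0.57$. Therefore
\begin{equation}\label{e.crude}
|R_n|\le0.53\cdot0.57^{n-1}s_1/a\qquad(n\ge1).
\end{equation}
This proves the upper bound. For the lower bound we take $m$ large.

\smallskip
$\bullet$ \emph{The terms $R_n$.}
Let $1\le n\le m-3$. Then $|d_n|,|d_n'|\le1.86\cdot4^{-3}<0.03$ and $|e_n|\le|e_1|<0.56$. So $1/\tau_n$ and $1/\tau_n'$ differ from $1/\sigma_n$ by at most $0.03+0.56+0.15<0.8$. The ratio $s_{n+1}/s_n$ is a convex combination of $1/\tau_n$ and $1/\tau_n'$. Hence
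\[
0<\sigma_ns_{n+1}/s_n\le1.2.
\]
With \eqref{e.dsigma}, this shows that for these $n$ the term $R_n$ has sign $(-1)^{n+1}$, and that $|R_n|\le0.53\,\xi^{-n}\,0.36^{n-1}s_1/a$. Discard the odd terms, sum the even ones, and use \eqref{e.crude} for $n>m-3$. For $m\ge m_0$, with $m_0$ an absolute constant, we get
\begin{equation}\label{e.R}
\sum_{n\ge1}R_n\ge-\Bigl(\frac{0.22}{\xi^2}+0.01\Bigr)\frac{s_1}a.
\end{equation}

\smallskip
$\bullet$ \emph{The main terms.}
Let $n\le0$, and suppose that the $n$th letter of $\omega$ is $+$. Then $y_{n-1}^2$ and $\tilde y_{n-1}^2$ are at least $a^2+0.68a-0.372a>3.1^2$, so $|\tau_{n-1}|\le1/6$. Moreover, for any $n\le 0$, we can have $P_n>1$ only if the $(n-1)$th letter is $+$. So the supremum $P^+$ of $P_n$ over the positions carrying $+$ satisfies $P^+\le1+P^+/3$, that is, $P^+\le3/2$. It follows that $P_n\le1+3\xi/8$ for all $n\le0$. The same holds for $P_n'$. Since $\omega_0=+$, we obtain
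\begin{align*}
P_0+\tilde E_1-1&\ge A_1:=1-\frac\xi6\Bigl(1+\frac{3\xi}8\Bigr)-\frac{0.082}\xi,\\
P_0'+\tilde E_1-1&\ge A_2:=1-\frac\xi4\Bigl(1+\frac{3\xi}8\Bigr)-\frac{0.082}\xi,
\end{align*}
and $A_1>A_2>0$. Next, $|\delta e_0|=|d_0-d_0'|\le s_1/4$. So \eqref{e.dsigma} gives
\[
d_1-d_1'=-\beta(e_0\,\delta\sigma_1+\tilde\sigma_1\,\delta e_0)\ge\beta|\tilde\sigma_1|s_1\Bigl(\frac56\cdot\frac{1.36}{2.51}-\frac14\Bigr)>0.
\]
As $\tau_0>0>\tau_0'$, the first two terms of \eqref{e.Delta} add up to at least
\[
\frac{A_1d_1+A_2d_1'}{2.51a}\ge\frac{(A_1+A_2)s_1}{5.02a}.
\]
Combining this with \eqref{e.R}, we get
\[
\frac{a\Delta}{s_1}+0.01\ge0.199\Bigl(2-\frac{5\xi}{12}-\frac{5\xi^2}{32}-\frac{0.164}\xi\Bigr)-\frac{0.22}{\xi^2}.
\]
The right side is concave in $\xi$. It exceeds $0.031$ at $\xi=1$ and $0.036$ at $\xi=2$. Hence $a\Delta/s_1\ge0.02$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.diffeo}}
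By Theorem~\ref{t.crit} and Proposition~\ref{p.rec}, it remains to verify (N1) and (N2). Let $D=Z_\bx-Z_{\bx'}$. If $\bx$ and $\bx'$ have the same past, then $D$ is the constant $t-t'$ and there is nothing to prove. Otherwise, up to order, their pasts are $\omega w$ and $\omega'w$, with $\omega,\omega'$ as above and $|w|=n\ge0$. By \eqref{e.Z} and \eqref{e.twosided},
\[
D(v)-D(\tilde v)=\xi^n\Delta,
\]
where $\Delta$ is formed with the futures $wv$ and $w\tilde v$. Lemma~\ref{l.twist} shows that $D$ is not constant, which gives (N1).

For these futures,
\[
|s_1|=|\tau_1\cdots\tau_n|\,|d_{n+1}|+|\tau_1'\cdots\tau_n'|\,|d_{n+1}'|.
\]
As $v$ and $\tilde v$ vary, the four orbits change by $O(3^{i-n})$ at each time $i\le n$, by \eqref{e.shadow}. So do $\tau_i$ and $\tau_i'$. By \eqref{e.range}, the two products are therefore independent of $v$ and $\tilde v$ up to a uniformly bounded factor. The numbers $|d_{n+1}|$ and $|d_{n+1}'|$ are at most $2.48a$. They are at least $1.36a\,(2.51a)^{-d}$ if $v$ and $\tilde v$ differ within their first $d$ letters. If in addition $v$ and $\tilde v$ share their first $m_0$ letters, the two bounds of Lemma~\ref{l.twist} give
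\[
\osc D\le C\,(2.51a)^d\,|D(v)-D(\tilde v)|.
\]
Among any $p=2^{m_0}+1$ futures, two share their first $m_0$ letters. Since $\max|D|\le|D(v)|+\osc D$, condition (N2) follows. \qed

\end{document}
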